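# Unambiguous and weighted symbolic register automata: an optimal data cutoff and the exact complexity of equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Antoni, Ferreira, Sammartino and Silva proved that inclusion and equivalence are decidable for deterministic symbolic register automata (SRAs). We extend this to unambiguous and weighted SRAs, and to order comparisons. We prove two structural results.

- With equality tests, $2k+1$ data values per minterm suffice to distinguish inequivalent weighted $k$-register automata, whatever their number of states. This number is optimal.
- Over $(\mathbb Q,<)$, zeroness of a weighted automaton with $n$ orbits of dimension at most $k$ reduces to zeroness of a weighted finite automaton with at most $2^kn$ states.

It follows that equivalence is PSPACE-complete over the usual alphabet theories. For ordinary unambiguous and weighted register automata, we close the gap between PSPACE and EXPTIME and obtain a fixed-parameter algorithm that is optimal under the Exponential Time Hypothesis (ETH).

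## 1. Previous results

SRAs combine registers, tested for equality, with guards from an effective Boolean algebra. The main theorem of [1] decides inclusion and equivalence of *deterministic* SRAs in exponential time. With $k$ registers and $\mu$ minterms, its algorithm visits up to $(\mu+1)^k$ register abstractions. (The smaller count stated in [1] overlooks that each register has its own minterm.)

That paper asks whether the polynomial-time equivalence test for deterministic single-valued register automata [2] extends to SRAs, and whether a total order can be added. Some restriction on nondeterminism is necessary, because universality of register automata is undecidable [3].

More is known for automata without predicates. For unambiguous register automata, universality was placed in 2-EXPSPACE [4], 2-EXPTIME [5] and EXPSPACE [6]. The best bound I know is due to Bojańczyk, Fijalkow, Klin and Moerman [7]. They decide equivalence of weighted orbit-finite automata over equality or ordered atoms in time
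$$2^{\mathrm{poly}(k)}\,n^{O(k)},$$
where $n$ is the number of orbits of states and $k$ is their dimension. They deduce an EXPTIME bound for unambiguous register automata, even with guessing. The known lower bound is PSPACE [8], and [7] explicitly leaves the exact complexity open. Yang, Bojańczyk and Klin [9] extend the underlying finite-length theorem to further homogeneous structures.

For linear orders with unary predicates, Segoufin and Toruńczyk [10] decide emptiness under computability assumptions.

## 2. The model and the new results

Fix an effective Boolean algebra of unary predicates on a nonempty domain $D$, including singleton predicates $\mathrm{atom}(a)$. As in [1], we assume that one can decide whether a predicate has at least $t$ elements. The algebra is *polynomial-space* if this problem is in PSPACE for Boolean combinations of predicates and unary $t$. Interval algebras and quantifier-free linear integer arithmetic are examples.

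A **weighted SRA** over a field $K$ has a finite label set $\Sigma$, finitely many states with initial and final weights, and $k\ge1$ registers $x_1,\dots,x_k$. The registers are initially empty, written $\sharp$. The automaton reads letters $(\sigma,x_0)\in\Sigma\times D$. Each of its finitely many transitions has:

- a source state, a label, a target state and a weight;
- a guard, which is a Boolean combination of predicates $\varphi(x_i)$ and equalities between $x_0,\dots,x_k,\sharp$;
- an update, which simultaneously assigns to each register one of $x_0,\dots,x_k,\sharp$.

If $D$ is linearly ordered, an **ordered SRA** may also test $x_i<x_j$. Predicates and order tests are false on $\sharp$. An automaton is **plain** if it uses no predicates. The **minterms** of an automaton are the nonempty classes of values that satisfy the same predicates of that automaton.

The weight of a run is the product of its initial, transition and final weights. We write $f_A(w)$ for the sum of the weights of the runs of $A$ on $w$. For an unweighted automaton, $f_A(w)\in\mathbb Q$ is the number of accepting runs. We study two problems.

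- **EQ:** given automata $A,B$ with rational weights, is $f_A=f_B$?
- **INC:** given unweighted $A,B$ and a unary number $d$ such that $B$ has at most $d$ accepting runs on every word, is $L(A)\subseteq L(B)$?

In INC the automaton $A$ is arbitrary, and $d=1$ means that $B$ is unambiguous. In running times, $N$ is the input size, $k$ the total number of registers, and $\mu$ the number of minterms.

**Theorem 1 (optimal cutoff).** Let $A$ be a weighted SRA with $k$ registers over any field. Let $T\subseteq D$ contain $\min(|C|,2k+1)$ elements of each minterm $C$. If $f_A$ is nonzero on some word, then it is nonzero on a word of the same length with all data in $T$. For no $k$ can $2k+1$ be replaced by $2k$, even for plain automata.

**Theorem 2 (SRAs).** EQ and INC are decidable for SRAs. They are PSPACE-complete over every polynomial-space algebra with $|D|\ge2$. EQ, and INC with $d=1$, can be solved with $(2\mu k)^{O(k)}N^{O(1)}$ steps and algebra queries.

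**Theorem 3 (register automata).**

(a) Consider an equivariant weighted orbit-finite automaton over $(\mathbb Q,<)$, over any field, with $n$ orbits of states and $m$ orbits of letters, all of dimension at most $k$. One can construct a weighted finite automaton with at most $2^kn$ states such that, for each $\ell$, one automaton vanishes on all words of length $\ell$ if and only if the other does. Zeroness, and hence equivalence, is decidable with
$$2^{O(k)}\,m\,n^3$$
field operations. The same holds, with $5^kn$ states, if guessing is allowed and every word has finitely many runs of nonzero weight.

(b) For plain automata over $(\mathbb Q,=)$ or $(\mathbb Q,<)$, the problems EQ, INC and equivalence of unambiguous automata with guessing are PSPACE-complete. With $d=1$ in INC, all three can be solved in time $(2k)^{O(k)}N^{O(1)}$.

**Theorem 4 (ordered SRAs).** For a linearly ordered domain $D$, the following are equivalent.

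1. It is decidable, given predicates $\varphi_1,\dots,\varphi_h$, whether some $a_1<\dots<a_h$ satisfy $\varphi_i(a_i)$ for all $i$.
2. Emptiness is decidable for deterministic ordered SRAs.
3. EQ and INC are decidable for ordered SRAs.

EQ and INC are PSPACE-complete over $\mathbb Z$ with basic predicates $x\le c$ and $x\equiv r\pmod q$, and over $\mathbb Q$ with basic predicates $x\le c$ and $x<c$. Constants are written in binary.

**Theorem 5 (lower bounds).**

(a) If $\varphi$ and $\neg\varphi$ both have infinitely many elements, emptiness is PSPACE-hard for deterministic single-valued SRAs using only these two predicates.

(b) Under ETH, emptiness of deterministic plain automata has no $2^{o(k\log k)}N^{O(1)}$ algorithm.

(c) Under ETH, emptiness of deterministic SRAs over integer intervals has no $F(k)N^{o(k)}$ algorithm for any computable $F$, even when $\mu\le N$.

Thus the first question of [1] has a negative answer unless P = PSPACE, and the second has a positive answer.

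For plain automata, PSPACE membership alone can also be obtained by combining the witness-length bound of [7] with Lemma 6 below. The cutoff and the removal of $k$ from the exponent of $n$ use the arguments of Sections 4 and 5.

## 3. Standard reductions

**The automata of [1].** Their transitions are special cases of ours, but they allow initial register values. Let $a_1,\dots,a_h$ be all initial values in the automata being compared. Prefix each automaton with transitions guarded by $\mathrm{atom}(a_1),\dots,\mathrm{atom}(a_h)$ that load its registers. This prefixes all inputs by one fixed word, so it preserves EQ and INC.

In [1], runs are sequences of configurations. To match this convention, strengthen each guard of an unweighted automaton so that it fails whenever an earlier transition in the list produces the same step. This has polynomial cost. Deterministic SRAs are then unambiguous.

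**Reduction to zeroness.** Disjoint unions compute linear combinations of functions and need no extra registers. Products of automata compute pointwise products and add the numbers of registers. EQ is zeroness of $f_A-f_B$. INC is zeroness of
$$f_A\cdot\prod_{i=1}^d(f_B-i),\tag{1}$$
since this function is nonzero exactly on $L(A)\setminus L(B)$. Its automaton has $k_A+dk_B$ registers and $n_A(n_B+1)^d$ states. In polynomial-space algorithms we keep this product implicit. Its states have names of polynomial length.

**Finite automata.** Restricting an automaton with $n$ states to a finite set $T\subseteq D$ gives a weighted finite automaton $A|_T$ with $n(|T|+1)^k$ states.

A weighted finite automaton with $\nu$ states and $m$ letters is either zero or nonzero on a word of length less than $\nu$. Zeroness is decidable with $O(m\nu^3)$ field operations, and in polynomial time over $\mathbb Q$ [11, 12].

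The next lemma is the succinct form of the known parallel algorithm for this problem [12].

**Lemma 6.** Suppose the states, letters and integer weights of a weighted finite automaton have polynomially many bits, and can be recognised or computed in polynomial space. Then zeroness is decidable in polynomial space.

*Proof.* Let $\alpha$, $M_a$ and $\eta$ be the initial vector, transition matrices and final vector. Put $H=\sum_aM_a\otimes M_a$. Then
$$z_\ell:=\sum_{|w|=\ell}f(w)^2=(\alpha\otimes\alpha)H^\ell(\eta\otimes\eta).$$
The automaton is nonzero exactly when $z_\ell\ne0$ for some $\ell<\nu$. Such a $z_\ell$ has at most exponentially many bits, and hence at most exponentially many prime divisors. So it is nonzero modulo some prime with polynomially many bits.

Enumerate $\ell$ and the modulus. Compute entries of $H^\ell$ modulo that number by recursively halving $\ell$. The recursion has polynomial depth and uses polynomial space per level. ∎

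Rational weights are also covered. Multiplying all input weights by a common denominator $b$ multiplies $f(w)$ by $b^{|w|+2}$.

## 4. The cutoff

Let $Z$ be a finite set of positions. For a partition $\pi$ of $Z$, let $\chi_\pi(w)$ be $1$ if the data of $w$ are constant on every block, and $0$ otherwise. Different blocks may carry the same value.

A block $B$ *crosses* $t$ if $\min B\le t<\max B$. The *width* of $\pi$ is the largest number of blocks crossing a single $t$.

Fix a word $w^0$ with $f_A(w^0)\neq0$. Let $C_i$ be the minterm of its $i$-th value, and let
$$Z=\{i:|C_i|>2k+1\}.$$
Let $W$ be the set of words obtained from $w^0$ by replacing, for each $i\in Z$, its $i$-th value by any element of $C_i$. The values at positions outside $Z$ already belong to $T$.

Call a partition of $Z$ *admissible* if it has width at most $k$ and $C_i$ is constant on each block.

**Lemma 7.** On $W$, the function $f_A$ is a linear combination of functions $\chi_\pi$ with $\pi$ admissible.

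*Proof.* It suffices to fix a sequence of transitions and treat the indicator that this sequence is a run.

The sequence determines, for each register and time, either that the register is empty or the input position from which its value was copied. Let $H_t$ be the set of these positions after step $t$. Then
$$|H_t|\le k,\qquad H_t\subseteq H_{t-1}\cup\{t\}.$$

Every test along the sequence is constant on $W$, except for tests $w_j=w_{j'}$ with $j<j'$ in $Z$ and $C_j=C_{j'}$. If such a test occurs at step $i$, then $j\in H_{i-1}$ and $j'\le i$. Therefore
$$j\in H_t\quad\text{whenever }j\le t<j'.\tag{2}$$

Expand the indicator as a polynomial in the indicators of these tests. Each monomial is a function $\chi_\pi$, where the blocks of $\pi$ are the connected components of a graph on $Z$ whose edges are tested pairs. A block crossing $t$ contains an edge $\{j,j'\}$ with $j\le t<j'$, so it meets $H_t$ by (2). Hence at most $k$ blocks cross $t$. ∎

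We now order the partitions of $Z$. For $i\in Z$, let $p_i$ be the predecessor of $i$ in its block, with $p_i=i$ if there is none. Let $o_i=0$ if $i$ is last in its block, and $o_i=1$ otherwise. List $p_i,o_i$ in increasing order of $i$, and compare these lists lexicographically. This is a total order on partitions.

Extend functions on words linearly to formal combinations of words.

**Lemma 8.** For every admissible $\pi$, there is a linear combination $\theta$ of words in $W$ with data in $T$ such that
$$\chi_\pi(\theta)=1,\qquad \chi_{\pi'}(\theta)=0\quad\text{for all }\pi'<\pi.$$

*Proof.* Give each nonsingleton block $B$ of $\pi$ a slot in $\{1,\dots,k\}$, so that blocks whose intervals $[\min B,\max B]$ intersect get different slots. This can be done greedily in order of minima. Indeed, the earlier blocks conflicting with $B$ all cross $\min B$, as does $B$, so there are at most $k-1$ of them.

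In each minterm $C_i$ with $i\in Z$, name the elements of $T$ as $z,a_1,b_1,\dots,a_k,b_k$. For $i\in Z$, define a combination $\theta_i$ of elements of $C_i$ as follows, where $h$ is the slot of the block of $i$:
$$
\theta_i=\begin{cases}
z&\text{if }\{i\}\text{ is a block},\\
a_h-b_h&\text{if }i\text{ is first in a nonsingleton block},\\
a_h+b_h&\text{if }i\text{ is neither first nor last in its block},\\
a_h&\text{if }i\text{ is last in a nonsingleton block}.
\end{cases}
$$
Substitute $\theta_i$ at each position $i\in Z$ of $w^0$ and expand multilinearly. Call the result $\theta$.

Write $\theta_i(x)$ for the coefficient of $x$ in $\theta_i$. For every partition $\pi'$,
$$\chi_{\pi'}(\theta)=\prod_{B\in\pi'}\tau(B),\qquad\text{where}\quad\tau(B)=\sum_{x\in T}\prod_{i\in B}\theta_i(x).$$
Every block of $\pi$ has $\tau(B)=1$, so $\chi_\pi(\theta)=1$. Now let $\pi'<\pi$, and consider the first difference between their lists.

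*Case 1: $o_i(\pi')=0$ and $o_i(\pi)=1$.* The two partitions agree on positions up to $i$. So the $\pi'$-block of $i$ is a proper nonempty initial segment of a block of $\pi$. It has one factor $a_h-b_h$, and all its other factors are $a_h+b_h$. Its $\tau$-value is $1-1=0$.

*Case 2: $j=p_i(\pi')<p_i(\pi)$.* Then $j<i$, and $i$ is the successor of $j$ in its $\pi'$-block. Since $o_j(\pi)=o_j(\pi')=1$, the position $j$ also has a successor $j'$ in its $\pi$-block.

We cannot have $j'<i$, since then $j'$ would also be the successor of $j$ in $\pi'$. We cannot have $j'=i$, since $p_i(\pi)\ne j$. Thus $j<i<j'$.

So the $\pi$-block of $i$ differs from that of $j$, and their intervals intersect. Either $i$ is a singleton of $\pi$ or the two blocks have different slots. In both cases $\theta_i$ and $\theta_j$ have disjoint supports. The $\pi'$-block containing $i$ and $j$ therefore has $\tau$-value zero. ∎

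**Proof of Theorem 1.** By Lemma 7, write $f_A=\sum_\pi c_\pi\chi_\pi$ on $W$, summing over admissible partitions. Some coefficient is nonzero because $f_A(w^0)\ne0$. Take the largest $\pi$ with $c_\pi\ne0$. Lemma 8 gives $f_A(\theta)=c_\pi\ne0$, so $f_A$ is nonzero on one of the words occurring in $\theta$.

For optimality, let $D$ be infinite. Consider the function that vanishes on words of length other than $2k+1$, and on words of that length equals
$$\prod_{i<j}\bigl(1-[w_i=w_j]\bigr).$$
Expanding gives a linear combination of functions $\chi_\pi$. A partition of $2k+1$ positions has at most $k$ nonsingleton blocks, and $\chi_\pi$ can be computed with one register for each of them. So the whole function is computed with $k$ registers. It is nonzero, but vanishes on every word with at most $2k$ distinct values. ∎

**Proof of the upper bounds in Theorem 2.** Reduce to zeroness as in Section 3. By Theorem 1, it suffices to test $A|_T$.

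Represent an element of $T$ by a pair $(C,i)$, where $C$ is the truth vector of a minterm and $1\le i\le\min(|C|,2k+1)$. These names determine the outcomes of all tests. The minterms can be enumerated by splitting on one predicate at a time and discarding empty classes.

Since $|T|\le\mu(2k+1)$, the finite-automaton algorithm gives the stated running time. Over a polynomial-space algebra, the names have polynomial length and can be recognised in polynomial space. Lemma 6 then applies, including to the product (1). ∎

## 5. Ordered data

No cutoff depending only on $k$ exists for ordered data, since one register can enforce an increasing sequence of any prescribed length. We use a different reduction.

The finite differences below adapt the "cogs" of [7]. Describing equivariant subspaces through projections to subtuples is in the spirit of [9]. The new point is that these projections evolve according to an explicit finite automaton.

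### 5.1 Notation

Over $(\mathbb Q,<)$, every orbit is isomorphic to the set of strictly increasing tuples of some length [13]. So an equivariant weighted orbit-finite automaton has the following form.

There are $n$ *modes* and $m$ labels, each with an arity at most $k$. A *configuration* $(o,x)$ is a mode with an increasing tuple of its arity. A letter is a label with an increasing tuple of its arity. The initial, transition and final weights $\iota(c)$, $\delta(c,a,c')$ and $\eta(c)$ are invariant under increasing bijections of $\mathbb Q$. In particular, $\eta$ depends only on the mode.

The automaton is *non-guessing* if $\iota$ vanishes on modes of positive arity, and $\delta(c,a,c')\ne0$ implies that every number in $c'$ occurs in $c$ or $a$. We assume this until Section 5.4.

Let $V$ be the space of finite linear combinations of configurations. Each letter $a$ induces a linear map $\Delta_a:V\to V$. Let $v_w$ be the vector reached after reading $w$. Define
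$$E_j=\{(o,I):I\subseteq\{1,\dots,\mathrm{ar}(o)\},\ |I|=j\},\qquad E=\bigsqcup_jE_j.$$
Then $|E|=\sum_o2^{\mathrm{ar}(o)}\le2^kn$.

For an increasing $j$-tuple $t$, define $P_t:V\to K^{E_j}$ by
$$(P_tv)_{(o,I)}=\sum_{x:\ x_I=t}v(o,x),$$
where $x_I$ is the subtuple with indices in $I$. Put
$$U_j(v)=\operatorname{span}\{P_tv:|t|=j\},\qquad U(v)=\bigoplus_jU_j(v)\subseteq K^E.$$

For $e=(o,\{i_1<\dots<i_j\})$, a sequence $\lambda\in\{<,\le\}^j$ and an increasing $j$-tuple $s$, define a function on configurations by
$$\psi_{e,\lambda,s}(o',x)=[o'=o]\prod_{p=1}^j[x_{i_p}\mathrel{\lambda_p}s_p].$$
Extend it linearly to $V$, and let $M_{\lambda,s}v=(\psi_{e,\lambda,s}(v))_{e\in E_j}$. Then
$$M_{\lambda,s}v=\sum_t\Bigl(\prod_p[t_p\mathrel{\lambda_p}s_p]\Bigr)P_tv.\tag{3}$$
This sum has finitely many nonzero terms, so $M_{\lambda,s}v\in U_j(v)$.

### 5.2 Two lemmas

For a finite set $S\subset\mathbb Q$, the *$S$-type* of a configuration consists of its mode and the comparisons between its entries and the elements of $S$. A function is *$S$-determined* if it depends only on the $S$-type. Equivalently, it is invariant under the increasing bijections fixing $S$ pointwise. We identify $S$ with its increasing enumeration.

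**Lemma 9.** Every $S$-determined function is a linear combination of functions $\psi_{e,\lambda,s}$ with $s\subseteq S$.

*Proof.* Within one mode, the indicator of an $S$-type is a product over the coordinates $x_i$. Each factor is a difference of two functions of the form $0$, $1$, $[x_i<s]$ or $[x_i\le s]$, with $s\in S$. Expand the product. Each monomial has at most one threshold condition per coordinate.

Suppose a monomial has conditions on $x_i$ and $x_{i'}$, where $i<i'$, with respective thresholds $s\ge s'$. The second condition implies $x_i<x_{i'}\le s'\le s$, so the first can be deleted. After all such deletions the thresholds are strictly increasing, and the monomial is one of the functions $\psi$. ∎

If $|S|=O(k)$, there are $2^{O(k)}$ types per mode, and each expands into at most $2^k$ monomials. So this expansion costs $2^{O(k)}n$ operations.

**Lemma 10.** Fix $v\in V$, an integer $r\ge0$ and a vector space $Y$. For each $J\subseteq\{1,\dots,r\}$ and $\lambda\in\{<,\le\}^J$, let $C_{J,\lambda}:K^{E_{|J|}}\to Y$ be linear. For increasing $r$-tuples $S$, put
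$$G(S)=\sum_{J,\lambda}C_{J,\lambda}M_{\lambda,S_J}v.$$
Then
$$\operatorname{span}_S\,G(S)=\sum_{J,\lambda}C_{J,\lambda}U_{|J|}(v).$$

*Proof.* The inclusion $\subseteq$ follows from (3). For the converse, quotient $Y$ by the left side, so that $G$ is identically zero. We show by downward induction on $|J|$ that $C_{J,\lambda}$ vanishes on $U_{|J|}(v)$.

Fix $J$ and $\lambda$. By induction and (3), all terms of $G$ with larger index sets vanish identically. Take any increasing $|J|$-tuple $t$, and extend it to an increasing $r$-tuple $S=(s_1,\dots,s_r)$ with $S_J=t$. Choose a positive rational $\varepsilon$ less than half of every distance between distinct numbers occurring in $S$ or $v$.

Define
$$\partial^{<}g(s)=g(s+\varepsilon)-g(s),\qquad \partial^{\le}g(s)=g(s)-g(s-\varepsilon).$$
If $y$ occurs in $v$ and $s$ occurs in $S$, then
$$\partial^{<}[y<s]=\partial^{\le}[y\le s]=[y=s],\qquad \partial^{<}[y\le s]=\partial^{\le}[y<s]=0.$$

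For every $p\in J$, apply $\partial^{\lambda_p}$ to $G$ in the variable $s_p$. All perturbed tuples remain increasing, so the result is zero.

A term indexed by $(J',\lambda')$ with $J\not\subseteq J'$ disappears, because it does not depend on one of these variables. Since only terms with $|J'|\le|J|$ remain, this leaves $J'=J$. By (3) and the displayed identities, the terms with $\lambda'\ne\lambda$ disappear too, and the last term becomes $C_{J,\lambda}P_tv$. Hence $C_{J,\lambda}P_tv=0$ for every $t$. ∎

### 5.3 Proof of Theorem 3(a) without guessing

Consider a letter $a$ and an increasing $j$-tuple $t$, where $j\le k$. Let $\rho$ be the orbit of the pair $(a,t)$, and let $S$ be the set of numbers occurring in the pair. As the pair ranges over $\rho$, the tuple $S$ ranges over all increasing tuples of some fixed length $r\le2k$.

Every coordinate of the function $c\mapsto P_t\Delta_ac$ is $S$-determined. By Lemma 9, there are matrices $C_{\rho,J,\lambda}:K^{E_{|J|}}\to K^{E_j}$ such that
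$$P_t\Delta_av=\sum_{J,\lambda}C_{\rho,J,\lambda}M_{\lambda,S_J}v\qquad\text{for all }v\in V.\tag{4}$$
Compute these matrices for one pair in $\rho$. By invariance, (4) then holds with the same matrices for every pair in $\rho$.

Write $\gamma=(\rho,J,\lambda)$, and extend $C_\gamma$ by zeros to a map $K^E\to K^E$. Apply Lemma 10 to (4) and sum over $\rho$. This gives
$$\sum_aU(\Delta_av)=\sum_\gamma C_\gamma U(v).\tag{5}$$

The initial vector involves only modes of arity zero. So $U(v_\epsilon)$ is spanned by $\alpha=P_{()}v_\epsilon$. Induction using (5) yields
$$\sum_{|w|=\ell}U(v_w)=\operatorname{span}\{C_{\gamma_\ell}\cdots C_{\gamma_1}\alpha\}.\tag{6}$$

Let $\eta'$ be the functional on $K^E$ with coefficient $\eta(o)$ at $(o,\emptyset)$ and zero elsewhere. It vanishes on $U(v_w)$ exactly when $f(w)=0$. By (6), the finite automaton $(\alpha,(C_\gamma),\eta')$ vanishes on all words of length $\ell$ exactly when $f$ does.

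This automaton has $|E|\le2^kn$ states and $2^{O(k)}m$ letters. Its matrices are computed with $2^{O(k)}mn^2$ operations. Testing it for zeroness gives the stated bound. ∎

### 5.4 Proof of Theorem 3(a) with guessing

We pass to functions on configurations, as in [7], and use Euler integration over order types, as in [14].

Assume that every word has finitely many runs of nonzero weight. Delete the modes that cannot be reached by a partial run of nonzero weight. By invariance, every remaining configuration is reachable in this sense. Hence the total weight $\beta_w(c)$ of the runs on $w$ from $c$, including their final weights, is a finite sum. Moreover,
$$\beta_\epsilon=\eta,\qquad \beta_{aw}(c)=\sum_{c'}\delta(c,a,c')\beta_w(c'),\qquad f(w)=\sum_c\iota(c)\beta_w(c),$$
and each sum has finitely many nonzero terms.

For an $S$-determined function $g$, define
$$\int g=\sum_{S\text{-types }\tau}(-1)^{\dim\tau}g(\tau),$$
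where $\dim\tau$ is the number of entries outside $S$.

This does not depend on $S$. Indeed, suppose a point is added to a gap of $S$ in which $\tau$ has $h$ entries. Then $\tau$ splits into $h+1$ types of the same dimension and $h$ types of dimension one less. So $\int$ is a well-defined invariant linear functional. If $g$ is nonzero at only finitely many configurations, then $\int g=\sum_cg(c)$, as one sees by putting all their entries in $S$.

Define $(R_ag)(c)=\int\delta(c,a,\cdot)\,g$. The operator $R_a$ is linear. If $g$ is $S$-determined, then $R_ag$ is determined by $S$ together with the numbers in $a$. Also,
$$\beta_{aw}=R_a\beta_w,\qquad f(w)=\int\iota\,\beta_w.$$

By Lemma 9, $R_a\psi_{e,\lambda,s}$ is a combination of functions $\psi_{e',\lambda',s'}$ whose thresholds occur in $s$ or $a$. Choose such an expression once for each orbit, and transport it by invariance.

Use the coefficients as the transition weights of a non-guessing automaton with configurations $((e,\lambda),s)$. Its initial vector represents $\eta$, using the modes $(o,\emptyset)$. Its final weights are $\int\iota\,\psi_{e,\lambda,s}$. After reading the reversal of $w$, its vector represents $\beta_w$, so it outputs $f(w)$.

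This construction takes $2^{O(k)}mn^2$ operations. Applying Section 5.3 to it gives a finite automaton with
$$\sum_o\sum_{I\subseteq\{1,\dots,\mathrm{ar}(o)\}}2^{|I|}\,2^{|I|}\le5^kn$$
states. ∎

### 5.5 Proof of Theorem 3(b)

An equality automaton is an ordered automaton that ignores the order. A register automaton with guessing has transitions given by quantifier-free formulas relating the old registers, the input and the new registers.

In all cases, $n$ states and $k$ registers give at most $n(k+1)^k$ modes. A mode records the state and, for each register, either $\sharp$ or the rank of its value among the stored values. Part (a) now gives the running time.

Part (a) also shows that a nonzero automaton has a witness of length less than $L=5^kn(k+1)^k$. By invariance, its data can be taken from $T=\{1,\dots,L\}$.

With guessing, a run of nonzero weight still contains only numbers from its input word. Otherwise, moving another number while fixing the input would give infinitely many such runs. So restricting both letters and configurations to $T$ preserves $f$ on words over $T$.

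Lemma 6 gives membership in PSPACE. Hardness already holds for emptiness of deterministic register automata [8]. ∎

## 6. Ordered SRAs: proof of Theorem 4

Condition 3 clearly implies condition 2. Condition 2 implies condition 1, because a deterministic one-register automaton can check that its input is an increasing sequence satisfying $\varphi_1,\dots,\varphi_h$.

Assume condition 1. By Section 3, it suffices to decide zeroness of a weighted ordered SRA $A$ with $n$ states.

Regard its $\mu$ minterms as a set $\Gamma$ of colours. Guards see only colours and order, so $A$ can run over any $\Gamma$-coloured linear order $X$. Let $\mathrm{Age}(X)\subseteq\Gamma^*$ be the set of colour sequences of finite increasing tuples in $X$. This language is closed under scattered subwords. By condition 1, membership in $\mathrm{Age}(D)$ is decidable.

Call $u\in\Gamma^*$ *bad* if $A$ is nonzero over the finite coloured order $u$. This is decidable by the finite-automaton algorithm. The automaton is nonzero over $X$ exactly when $\mathrm{Age}(X)$ contains a bad word.

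A *product* is a language $e_1\cdots e_s$, with $s\ge1$, in which each factor is either $\{c,\epsilon\}$ for some $c\in\Gamma$, or $B^*$ for a nonempty $B\subseteq\Gamma$.

**Lemma 11.** It is decidable whether a product with $s$ factors contains a bad word. If it does, it contains one of length less than
$$L=2^kn(s\mu k+1)^k.$$

*Proof.* Build an ordered sum $X$ with one part per factor. For $\{c,\epsilon\}$, take one point of colour $c$. For $B^*$, take $\mathbb Q\times B$ in lexicographic order, coloured by the second coordinate. Then $\mathrm{Age}(X)$ is the given product.

Encode an element of $X$ by its part, its colour and a rational number. The number is ignored for one-point parts. A plain automaton over $(\mathbb Q,<)$ simulates $A$ on these encodings. It reads parts and colours as labels, and keeps those of the registers in its state.

It has at most $n(s\mu k+1)^k$ modes, since each register is either empty or has a part, a colour and a rank. Apply Theorem 3(a). If the automaton is nonzero, it has a witness of length less than $L$. The values in this witness form the required bad word. ∎

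We use two classical facts about a subword-closed language containing a nonempty word. It is the set of words avoiding finitely many forbidden subwords [15], and it is a finite union of products [16].

As is standard for well-quasi-orders, we run two searches in parallel. The first looks for a bad word in $\mathrm{Age}(D)$. The second looks for products $\mathcal P_1,\dots,\mathcal P_r$ and a finite set $F\subseteq\Gamma^*$ such that:

- no $\mathcal P_i$ contains a bad word;
- $F\cap\mathrm{Age}(D)=\emptyset$;
- every word in $\Gamma^*$ belongs to some $\mathcal P_i$ or has a subword in $F$.

These conditions are decidable by Lemma 11, condition 1 and universality of regular languages, respectively.

If the second search succeeds, then $\mathrm{Age}(D)\subseteq\bigcup_i\mathcal P_i$, so $A$ is zero. Conversely, if $A$ is zero, the two classical facts applied to $\mathrm{Age}(D)$ provide suitable products and a suitable $F$. If $A$ is nonzero, the first search succeeds. This proves condition 3. No complexity bound is claimed for arbitrary $D$.

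**Integers.** Let $M$ bound the absolute values of the thresholds, and let $p$ be the product of the moduli. The colouring is $p$-periodic on each of the rays $x<-M$ and $x>M$. So $\mathrm{Age}(\mathbb Z)$ is a product with $2M+3$ factors: one for each ray and one for each integer in $[-M,M]$.

The bound $L$ of Lemma 11 is therefore at most $2^{N^{O(1)}}$, also for the automaton (1). Every word of length at most $L$ in $\mathrm{Age}(\mathbb Z)$ is realised in
$$T=[-M-pL,\ M+pL]\cap\mathbb Z.$$
Apply Lemma 6 to $A|_T$.

**Rationals.** With $h$ thresholds, $\mathrm{Age}(\mathbb Q)$ is a product with $2h+1$ factors. Let $T$ consist of the thresholds and $L$ equally spaced points in each complementary interval. These numbers have polynomially many bits, and Lemma 6 applies again.

Hardness in both cases follows from the next section. ∎

## 7. Lower bounds: proof of Theorem 5

**(a)** A single-valued SRA [1] has two kinds of transitions, each guarded by a predicate. One reads the value of a specified register. The other reads a value held in no register and stores it in a specified register.

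We reduce from acceptance by a deterministic machine with $k$ binary tape cells, with $k$ given in unary. Register $i$ represents cell $i$. The cell contains $1$ exactly when the register satisfies $\varphi$. The control state stores the machine state and the head position.

First, $k$ fresh transitions load the initial tape. To simulate a step at cell $i$, read register $i$, branching on $\varphi$ and $\neg\varphi$. Then overwrite that register with a fresh value representing the new bit. Such a value exists because both predicates are infinite.

The automaton is deterministic and has polynomial size. It is nonempty exactly when the machine accepts.

If we drop the freshness requirement, the construction needs only that $\varphi$ and $\neg\varphi$ are nonempty. Emptiness is a special case of both EQ and INC, so this also proves hardness in Theorems 2 and 4.

**(b)** Under ETH, one cannot decide in time $2^{o(h\log h)}$ whether a graph on $\{1,\dots,h\}^2$ has a clique with one vertex in each row [17].

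Use $2h$ registers. Read and store pairwise distinct values $y_1,\dots,y_h$, followed by values $x_1,\dots,x_h$. For each $i<j$, test
$$\bigvee_{(i,u)\text{ adjacent to }(j,v)}(x_i=y_u\ \wedge\ x_j=y_v).$$
This deterministic automaton has size polynomial in $h$. It is nonempty exactly when the clique exists.

**(c)** Under ETH, $k$-Clique on graphs with $h$ vertices has no $F(k)h^{o(k)}$ algorithm [18]. Identify the vertices with $1,\dots,h$. Store $k$ values, and use singleton predicates to test that each pair of them is an edge. The automaton is deterministic, has polynomial size, and has at most $h+1$ minterms. ∎

## References

1. L. D'Antoni, T. Ferreira, M. Sammartino, A. Silva. Symbolic register automata. CAV 2019; arXiv:1811.06968.
2. A. Murawski, S. Ramsay, N. Tzevelekos. Polynomial-time equivalence testing for deterministic fresh-register automata. MFCS 2018.
3. F. Neven, T. Schwentick, V. Vianu. Finite state machines for strings over infinite alphabets. *ACM TOCL*, 2004.
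4. A. Mottet, K. Quaas. The containment problem for unambiguous register automata. STACS 2019.
5. C. Barloy, L. Clemente. Bidimensional linear recursive sequences and universality of unambiguous register automata. STACS 2021.
6. W. Czerwiński, A. Mottet, K. Quaas. New techniques for universality in unambiguous register automata. ICALP 2021.
7. M. Bojańczyk, J. Fijalkow, B. Klin, J. Moerman. Orbit-finite-dimensional vector spaces and weighted register automata. *TheoretiCS* 3, article 13, 2024.
8. S. Demri, R. Lazić. LTL with the freeze quantifier and register automata. *ACM TOCL*, 2009.
9. J. Yang, M. Bojańczyk, B. Klin. The finite length property of the Rado graph and friends. LICS 2026; arXiv:2605.21681.
10. L. Segoufin, S. Toruńczyk. Automata based verification over linearly ordered data domains. STACS 2011.
11. M.-P. Schützenberger. On the definition of a family of automata. *Information and Control*, 1961.
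12. W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. *SIAM J. Comput.*, 1992; and On path equivalence of nondeterministic finite automata. *Inf. Process. Lett.*, 1996.
13. M. Bojańczyk, B. Klin, S. Lasota. Automata theory in nominal sets. *LMCS*, 2014.
14. N. Harman, A. Snowden, N. Snyder. The Delannoy category. *Duke Math. J.*, 2024.
15. G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.*, 1952.
16. P. A. Abdulla, A. Collomb-Annichini, A. Bouajjani, B. Jonsson. Using forward reachability analysis for verification of lossy channel systems. *Formal Methods in System Design*, 2004.
17. D. Lokshtanov, D. Marx, S. Saurabh. Slightly superexponential parameterized problems. *SIAM J. Comput.*, 2018.
18. J. Chen, X. Huang, I. Kanj, G. Xia. Strong computational lower bounds via parameterized complexity. *J. Comput. Syst. Sci.*, 2006.
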